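\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}

\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\begin{document}

\title{Analyticity of the Ground State Energy of the\\ Massless Nelson Model from a Riccati Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Abdesselam and Hasler that the
ground state energy of the translation invariant massless Nelson model is
analytic in the coupling constant and the total momentum. The logarithm of the
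evolved vacuum solves a quadratic equation, and one induction bounds its
expansion on the whole domain reached by the cluster expansion. The same
equation gives a recursion for the coefficients.
\end{abstract}

\section{Introduction and Results}

The massless Nelson model \cite{Nelson} couples a nonrelativistic particle in
$\R^d$, $d\geq 3$, linearly to a scalar Bose field with dispersion $|k|$. Without
an external potential the total momentum $P$ is conserved, and the
Hamiltonian is a direct integral of operators $H_\lambda(P)$, where $\lambda$ is
the coupling constant. Our subject is the regularity of
\[
E_\lambda(P):=\inf\sigma(H_\lambda(P)).
\]
No gap separates this energy from the continuous spectrum, and it need not be an
eigenvalue, so analytic perturbation theory does not apply.

The first regularity results are due to Fr\"ohlich \cite{Fr73,Fr74}, see also
Pizzo \cite{Pizzo}. In nonrelativistic QED, two derivatives in $P$ were obtained
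by multiscale methods \cite{BCFS,FP}. Abdesselam and Hasler \cite{AH} proved that
in the Nelson model $E_\lambda(P)$ is jointly analytic at small coupling. They
pass through a functional integral to a gas of intervals, expand its pressure
with the forest formula of \cite{BK,AR}, and sum over the resulting trees.
Faupin, Fr\"ohlich and Schubnel \cite{FFS} later proved analyticity in $P$ for a
neutral atom, using the spectral renormalization group. Recently Desio and
Seiringer \cite{DS} replaced the functional integral by a Dyson series in order
to prove concavity in $P^2$ for a class of polaron models.

Here we prove the theorem of \cite{AH} without functional integrals, cluster
expansions or a decomposition into scales. We write the evolved vacuum as
$e^{-tH}\Omega=e^{S_t}\Omega$, where $S_t$ is a formal series in $\lambda$ whose
coefficients are polynomials in creation operators. On such polynomials the field
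energy $H_f$, the field momentum $P_f$ and the annihilation operator all act as
derivations. The Hamiltonian is quadratic in $P_f$, so $S_t$ solves a Riccati
equation. Each iteration of this equation divides by the energy of the bosons
present, but in a suitable $L^1$ norm each term on its right side gives back one
power of that energy. Thus no infrared problem arises, and convergence reduces to the inequality
$\frac12y+\frac12(\frac14+y)^2\leq\frac14$ for $0\leq y\leq\frac14$.

The exponential ansatz is that of the coupled cluster method \cite{CK}; see
\cite{AB} for bosonic models. Kirkwood and Thomas \cite{KT} and Datta and Kennedy
\cite{DK} used an exponential ansatz with weighted $\ell^1$ norms to obtain
convergent expansions for gapped spin systems. Brydges and Kennedy \cite{BK}
bounded Mayer series through a quadratic evolution equation for a logarithm. The
product of Section~\ref{sec:exp} is Ruelle's \cite[\S4.4]{Ruelle}. We are not aware of
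an earlier application of these ideas to the present problem. As in \cite{AH}, we
recover $E_\lambda(P)$ from the vacuum expectation of the semigroup, by Fr\"ohlich's
positivity argument and an approximation of the form factor. All these steps are
proved below.

We turn to the precise statement. Let $\FF$ be the bosonic Fock space over
$L^2(\R^d)$, with vacuum $\Omega$, and let $H_f=d\Gamma(|k|)$ and
$P_f=d\Gamma(k)$. Let $\rho\neq0$ be a real charge distribution, so that
$\widehat\rho(-k)=\overline{\widehat\rho(k)}$, and assume that
$|k|^{-1/2}\widehat\rho$ and $|k|^{-1}\widehat\rho$ are square integrable. Then
\[
H_\lambda(P):=\frac12(P-P_f)^2+H_f+\lambda\int_{\R^d}
\frac{\widehat\rho(k)a(k)+\widehat\rho(-k)a^*(k)}{\sqrt{2|k|}}\,dk .
\]
The interaction is bounded relative to $H_f^{1/2}$. By the Kato--Rellich theorem,
$H_\lambda(P)$ is self-adjoint on the domain of $H_0(P)$ and bounded below. For
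$P\in\C^d$ with $|\re P|<1$ we set
\begin{equation}\label{eq:lambda0}
\delta:=1-|\re P|,\qquad
\lambda_0(P):=\frac12\,\delta^{3/2}
\left(\int_{\R^d}\frac{|\widehat\rho(k)|^2}{|k|^2}\,dk\right)^{-1/2}.
\end{equation}

\begin{theorem}\label{thm:main}
The function $E_\lambda(P)$ is real analytic in $(\lambda,P)$ on the set
$|P|<1$, $|\lambda|<\lambda_0(P)$. On this set
\begin{equation}\label{eq:series}
E_\lambda(P)=\frac{P^2}{2}-\sum_{n=1}^\infty c_n(P)\lambda^{2n},
\end{equation}
where the $c_n$ are holomorphic for $|\re P|<1$ and satisfy
\begin{equation}\label{eq:bound}
\sum_{n=1}^\infty|c_n(P)|\,\lambda_0(P)^{2n}\leq\frac{\delta^2}{4}.
\end{equation}
They are given by the recursion \eqref{eq:sigma}, \eqref{eq:cn}, and also by the
tree formula \eqref{eq:tree}.
\end{theorem}

Multiplying $a(k)$ by a $k$-dependent phase is a unitary transformation which
preserves $H_f$ and $P_f$. Hence $H_\lambda(P)-P^2/2$ is unitarily equivalent to
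\[
H:=D-\lambda\Phi,\qquad D:=H_f-P\cdot P_f+\tfrac12P_f^2,\qquad
\Phi:=a(v)+a^*(v),
\]
with $v(k):=|\widehat\rho(k)|/\sqrt{2|k|}$, and the sign of $\lambda$ is
irrelevant. In terms of $v$,
\begin{equation}\label{eq:J}
\lambda_0^2=\frac{\delta^3}{8J},\qquad J:=\int_{\R^d}\frac{v(k)^2}{|k|}\,dk .
\end{equation}
In Sections \ref{sec:pos}--\ref{sec:series}, $v$ may be any nonnegative function in
$L^2(\R^d)$ with $0<J<\infty$. We write $Z_T:=(\Omega,e^{-TH}\Omega)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:limit} gives the holomorphy of the $c_n$ and the bound
\eqref{eq:bound}. The series in \eqref{eq:series} therefore converges locally
uniformly on the open set $|\re P|<1$, $|\lambda|<\lambda_0(P)$ in $\C\times\C^d$,
and its sum is holomorphic there.

We prove \eqref{eq:series} for real $P$ and $0<\lambda<\lambda_0(P)$. This suffices, since for
$\lambda=0$ we have $D\geq0$ and $D\Omega=0$. If $v>0$ a.e., then
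\eqref{eq:series} follows from Theorem \ref{thm:pf} and Proposition
\ref{prop:limit}. In general, apply this case to
$v+\epsilon e^{-k^2}$ and let $\epsilon\downarrow0$. The bottom of the spectrum is
a finite infimum of affine functions of $\epsilon\in\R$, so it is concave and
therefore continuous. By \eqref{eq:limit}, each $c_n$ is a pointwise limit of
polynomials in $\epsilon\geq0$ of degree at most $2n$, so it is itself a
polynomial. Since $\lambda_0$ is continuous in $\epsilon$, the bound
\eqref{eq:bound} lets us take the limit term by term.

The tree formula, which is not used in the argument above, is derived from
\eqref{eq:limit} in the Appendix.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains Theorem 1.1 of \cite{AH}, with the same constant and
without the hypothesis $\widehat\rho\geq0$. In the arXiv text of that theorem the
factor $(1-|P|)^{3/2}$ is misprinted as $(1-|P|)^{-3/2}$. Indeed, the proof there
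rests on the convergence of a majorant whose $n$-th term, for $n\geq2$, is
\[
\frac{(1-|P|)^2}{4n(n-1)}\left(\frac{4\lambda^2}{(1-|P|)^3}
\int_{\R^d}\frac{|\widehat\rho(k)|^2}{|k|^2}\,dk\right)^{n},
\]
and its radius of convergence is exactly \eqref{eq:lambda0}. We make no claim
about the larger set which the misprinted exponent would describe.
\end{remark}

\section{Dyson Series and Positivity}\label{sec:pos}

This section expresses $\inf\sigma(H)$ through $Z_T$. Here $\lambda$ and $P$ are
real and $|P|<1$, so that $D\geq0$. For a vector $\varphi$ with finitely many
bosons, define
\begin{equation}\label{eq:dyson}
\varphi^{(0)}_t:=e^{-tD}\varphi,\qquad
\varphi^{(m)}_t:=\int_0^te^{-(t-s)D}\,\Phi\,\varphi^{(m-1)}_s\,ds .
\end{equation}

\begin{lemma}\label{lem:dyson}
For every $\lambda$ and $t\geq0$ we have
$e^{-tH}\varphi=\sum_{m\geq0}\lambda^m\varphi_t^{(m)}$, with convergence in norm. In
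particular, $Z_T$ extends to an entire function of $\lambda$.
\end{lemma}

\begin{proof}
On vectors with at most $n$ bosons, $\Phi$ is bounded by $2\|v\|_2\sqrt{n+1}$. The
contraction $e^{-tD}$ preserves the boson number. So if $\varphi$ has at most $n$
bosons, then
\[
\|\varphi_t^{(m)}\|\leq(2\|v\|_2\,t)^m\,\frac{\sqrt{(n+m)!}}{m!}\,\|\varphi\| .
\]
After $m$ iterations of Duhamel's formula the remainder is
$\lambda^m\int_0^te^{-(t-s)H}\Phi\varphi_s^{(m-1)}ds$. It obeys the same bound
multiplied by $|\lambda|^m\sup_{s\leq t}\|e^{-sH}\|$, and thus tends to zero.
\end{proof}

\begin{theorem}\label{thm:pf}
If $\lambda>0$ and $v>0$ a.e., then
$\inf\sigma(H)=\lim_{T\to\infty}-T^{-1}\log Z_T$.
\end{theorem}

\begin{proof}
By the spectral theorem the limit exists and equals the lowest point $\gamma$ in the support
of the spectral measure of $\Omega$. Hence $\gamma\geq\inf\sigma(H)$ and
$Z_T\leq e^{-\gamma T}$.

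View the vectors of $\FF$ as functions of the boson momenta. Both $\Phi$ and
$e^{-tD}$ preserve nonnegativity, and by Lemma \ref{lem:dyson} so does $e^{-tH}$.
Moreover $\psi:=e^{-H}\Omega$ is strictly positive a.e., because the $n$-th term
of its Dyson series is strictly positive a.e.\ in the $n$-boson sector. If
$|f|\leq\psi$, then for all $T$
\[
(f,e^{-TH}f)\leq(\psi,e^{-TH}\psi)=Z_{T+2}\leq e^{-\gamma(T+2)} .
\]
So $f$ lies in the spectral subspace of $H$ for $[\gamma,\infty)$. Such vectors
$f$ span a dense subspace, and therefore $H\geq\gamma$.
\end{proof}

\section{Exponential Representation}\label{sec:exp}

We now derive the equation for the logarithm of $e^{-tH}\Omega$. From here on $P$
may be complex, with $|\re P|<1$.

Let $X=(k_1,\dots,k_n)$ range over tuples of momenta of all lengths $n\geq0$.
Consider measurable functions $f(X)$ which are symmetric for each $n$ and vanish
for large $n$. They form a commutative algebra under
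\[
(f*g)(X):=\sum_{Y\subset X}f(Y)\,g(X\setminus Y),
\]
where $Y$ runs over the $2^n$ subtuples of $X$. The unit $\one$ is the indicator
function of the empty tuple, and $f\mapsto f(\emptyset)$ is multiplicative. Let
$\eta$ be the indicator function of the tuples of length one. Put
\[
\omega(X):=\sum_i|k_i|,\qquad K(X):=\sum_ik_i,\qquad
D(X):=\omega-P\cdot K+\tfrac12K^2 ,
\]
and note that
\begin{equation}\label{eq:basic}
|K|\leq\omega,\qquad\re D\geq\delta\,\omega .
\end{equation}
For bounded or nonnegative $f$ let
\[
(Af)(X):=\int_{\R^d}f(X,k)\,v(k)^2\,dk .
\]
Multiplication by $\omega$, or by a component of $K$, obeys the Leibniz rule for
$*$, since these functions are additive in $X$. So does $A$, since the extra
momentum $k$ enters exactly one of the two factors.

A bounded $f$ represents the Fock vector with components
$(n!)^{-1/2}f(X)\prod_iv(k_i)$. Then $\one$ represents $\Omega$, the operator
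$a(v)$ becomes $A$, the operator $a^*(v)$ becomes $f\mapsto\eta*f$, and $D$ becomes
multiplication by $D(X)$. For time-dependent functions define
\[
(Rf)_t(X):=\int_0^te^{-(t-s)D(X)}f_s(X)\,ds .
\]
For real $P$, the terms \eqref{eq:dyson} with $\varphi=\Omega$ are thus represented by
\begin{equation}\label{eq:Psi}
\Psi^{(0)}:=\one,\qquad
\Psi^{(m)}:=R\big(\eta*\Psi^{(m-1)}+A\Psi^{(m-1)}\big).
\end{equation}
We use \eqref{eq:Psi} as a definition for complex $P$ also. By induction and
$\re D\geq0$, each $\Psi^{(m)}_t(X)$ is bounded on bounded time intervals,
uniformly in $X$ and $P$. For fixed $X$ it is $C^1$ in $t$ and holomorphic in $P$.

Set $\Psi:=\sum_{m\geq0}\lambda^m\Psi^{(m)}$, and let
\[
S=\sum_{m\geq1}\lambda^mS^{(m)}:=\log_*\Psi
\]
be its logarithm as a formal power series in $\lambda$. Each $S^{(m)}$ is a
$*$-polynomial in $\Psi^{(1)},\dots,\Psi^{(m)}$. It therefore has the regularity just
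listed and vanishes at $t=0$. For real $P$, the series $S_T(\emptyset)$ is the
formal logarithm of the Taylor series of $Z_T$. In particular
$S^{(m)}_T(\emptyset)$ is a polynomial in $v$ of degree at most $m$. It vanishes
for odd $m$, also when $P$ is complex, because $\Psi^{(m)}_T(\emptyset)$ does.

\begin{theorem}\label{thm:riccati}
We have $S^{(1)}=R\eta$, and for $m\geq2$
\begin{equation}\label{eq:riccati}
S^{(m)}=R\Big(AS^{(m-1)}-\frac12\sum_{i=1}^{m-1}KS^{(i)}*KS^{(m-i)}\Big).
\end{equation}
Here $Kf*Kg$ includes the sum over the $d$ components of $K$.
\end{theorem}

\begin{proof}
By \eqref{eq:Psi}, $\partial_t\Psi=-D\Psi+\lambda\eta*\Psi+\lambda A\Psi$. Every
derivation $\partial$ satisfies $\partial\Psi=(\partial S)*\Psi$. This applies to
$\partial_t$, $A$, $\omega$ and the components of $K$. Using it twice gives
$K^2\Psi=(K^2S+KS*KS)*\Psi$. Cancelling the invertible factor $\Psi$, we obtain the
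Riccati equation
\[
\partial_tS+DS=\lambda\eta+\lambda AS-\tfrac12KS*KS .
\]
Now compare powers of $\lambda$ and integrate in $t$ at fixed $X$, starting from $S_0=0$.
\end{proof}

Since $D$ and $K$ vanish on the empty tuple, a special case of \eqref{eq:riccati} is
\begin{equation}\label{eq:vacuum}
S_T^{(m+1)}(\emptyset)=\int_0^T(AS_t^{(m)})(\emptyset)\,dt,\qquad m\geq1 .
\end{equation}

\section{Power Series Expansion}\label{sec:series}

In Subsection \ref{sec:key} we bound $S$ uniformly in time. In Subsection
\ref{sec:limit} we let the time tend to infinity and read off the coefficients of
the energy.

\subsection{The Key Estimate}\label{sec:key}

Let $d\nu(k):=v(k)^2|k|^{-1}dk$, a measure of total mass $J$, and put
$r:=2\lambda_0/\delta$. For $f$ continuous in $t$ define
\[
\bar f(X):=\sup_{t\geq0}|f_t(X)|,\qquad
\|f\|:=\sum_{n\geq1}\frac{r^n}{n!}\int\bar f(k_1,\dots,k_n)\,d\nu^{\otimes n}
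\in[0,\infty].
\]
This seminorm ignores the value of $f$ on the empty tuple.

\begin{lemma}\label{lem:three}
The following relations hold:
\begin{align}
\|\omega Rf\|&\leq\delta^{-1}\|f\|,\label{eq:a}\\
\|Kf*Kg\|&\leq\|\omega f\|\,\|\omega g\|,\label{eq:b}\\
(A\bar f)(\emptyset)+\|A\bar f\|&=r^{-1}\|\omega f\|.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:basic},
$\omega|Rf|\leq\bar f\int_0^\infty\omega e^{-\delta\omega s}ds\leq\bar f/\delta$,
which is \eqref{eq:a}. In $Kf*Kg$ the terms $Y=\emptyset$ and $Y=X$ vanish, and
there are $\binom nj$ subtuples $Y$ of length $j$. Together with $|K|\leq\omega$
this gives \eqref{eq:b}. The left side of \eqref{eq:c} equals
\[
\sum_{n\geq0}\frac{r^n}{n!}\int|k_{n+1}|\,\bar f(k_1,\dots,k_{n+1})\,
d\nu^{\otimes(n+1)} .
\]
By symmetry we may replace $|k_{n+1}|$ by $\omega(k_1,\dots,k_{n+1})/(n+1)$, and this
yields the right side.
\end{proof}

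\begin{proposition}\label{prop:key}
The numbers $x_m:=\delta^{-1}\lambda_0^m\|\omega S^{(m)}\|$ satisfy
$\sum_{m\geq1}x_m\leq\frac12$.
\end{proposition}

\begin{proof}
Since $\|\eta\|=rJ$, \eqref{eq:a} and \eqref{eq:J} give
$x_1\leq2\lambda_0^2J/\delta^3=\frac14$. Apply Lemma \ref{lem:three} to
\eqref{eq:riccati}, using $|Af|\leq A\bar f$ and $\lambda_0/(\delta r)=\frac12$.
The result is
\[
x_2\leq\frac12x_1^2,\qquad
x_m\leq\frac12x_{m-1}+\frac12\sum_{i=1}^{m-1}x_ix_{m-i}\quad(m\geq3).
\]
There is no linear term for $m=2$: the function $S^{(1)}=R\eta$ is supported on
tuples of length one, so $AS^{(1)}$ is supported on the empty tuple and
$\|AS^{(1)}\|=0$. Let $y_1:=0$ and $y_M:=x_2+\dots+x_M$. Summing over $m$, we find
\[
y_{M+1}\leq\tfrac12y_M+\tfrac12\big(\tfrac14+y_M\big)^2 .
\]
By induction, $y_M\leq\frac14$ for all $M$.
\end{proof}

By \eqref{eq:vacuum} and \eqref{eq:c}, we have
$|S_T^{(m+1)}(\emptyset)|\leq Tr^{-1}\|\omega S^{(m)}\|$. Hence
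\begin{equation}\label{eq:key}
\sum_{m\geq1}\lambda_0^{m}\,\sup_{T>0}\frac{|S_T^{(m)}(\emptyset)|}{T}
\leq\frac{\lambda_0\delta}{r}\sum_{m\geq1}x_m\leq\frac{\delta^2}{4}.
\end{equation}

\subsection{The Infinite Time Limit}\label{sec:limit}

The stationary form of \eqref{eq:riccati} is the following recursion. Set
$\sigma_m(\emptyset):=0$, and on nonempty tuples
\begin{equation}\label{eq:sigma}
\sigma_1:=\frac{\eta}{D},\qquad
\sigma_m:=\frac1D\Big(A\sigma_{m-1}
-\frac12\sum_{i=1}^{m-1}K\sigma_i*K\sigma_{m-i}\Big).
\end{equation}
The coefficients in Theorem \ref{thm:main} are
\begin{equation}\label{eq:cn}
c_n(P):=\int_{\R^d}\sigma_{2n-1}(k)\,v(k)^2\,dk .
\end{equation}

\begin{proposition}\label{prop:limit}
The integrals in \eqref{eq:sigma} converge absolutely for $\nu^{\otimes n}$-a.e.\ tuple, the integral
in \eqref{eq:cn} converges absolutely, and
\begin{equation}\label{eq:limit}
c_n(P)=\lim_{T\to\infty}T^{-1}S_T^{(2n)}(\emptyset).
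\end{equation}
The $c_n$ are holomorphic for $|\re P|<1$ and satisfy \eqref{eq:bound}. For real
$P$ and real $\lambda$ with $|\lambda|<\lambda_0(P)$,
\[
\lim_{T\to\infty}T^{-1}\log Z_T=\sum_{n=1}^\infty c_n(P)\lambda^{2n}.
\]
\end{proposition}

\begin{proof}
We show by induction on $m$ that $S^{(m)}_t(X)\to\sigma_m(X)$ as $t\to\infty$, for a.e.\
nonempty $X$. If $\omega(X)>0$ and $f_t(X)$ is continuous and tends to $\ell$,
then $(Rf)_t(X)\to\ell/D(X)$. This settles $m=1$. Suppose the claim holds up to
$m$. By \eqref{eq:c} and Proposition \ref{prop:key}, the function
$k\mapsto\sup_t|S^{(m)}_t(X,k)|$ is integrable against $v^2dk$, both for a.e.\ $X$ and
for $X=\emptyset$. Dominated convergence gives $AS_t^{(m)}\to A\sigma_m$ at these
$X$. The products in \eqref{eq:riccati} are finite sums involving only nonempty
subtuples, so they converge as well. The claim follows for $m+1$.

The case $X=\emptyset$, combined with \eqref{eq:vacuum}, proves \eqref{eq:limit}.
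Now \eqref{eq:key} implies \eqref{eq:bound}. It also shows that the holomorphic
functions $P\mapsto T^{-1}S_T^{(2n)}(\emptyset)$ are locally bounded uniformly in $T$, so
their limit is holomorphic.

Finally let $P$ be real. By \eqref{eq:key}, the series
$\sum_m\lambda^mS_T^{(m)}(\emptyset)$ converges in the disc $|\lambda|<\lambda_0$.
Its exponential has the same Taylor series as the entire function $Z_T$, and so
equals $Z_T$ there. Its coefficients are real, so for real $\lambda$ it equals
$\log Z_T$. Divide by $T$ and let $T\to\infty$ term by term, which \eqref{eq:key}
permits.
\end{proof}

\section{The Effective Mass}

The first steps of \eqref{eq:sigma} give
\[
c_1=\int\frac{v(k)^2}{D(k)}\,dk,\qquad
c_2=-\iint\frac{(k_1\cdot k_2)\,v(k_1)^2v(k_2)^2}
{D(k_1)^2D(k_2)D(k_1,k_2)}\,dk_1dk_2 .
\]
Suppose that $\rho$ is rotation invariant, and define $m_{\rm eff}(\lambda)^{-1}$ as
the second derivative of $E_\lambda$ at $P=0$ along a coordinate axis. Since
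\eqref{eq:series} converges locally uniformly in the complex domain, it may be
differentiated term by term. For $|\lambda|<\lambda_0(0)$ we obtain the convergent expansion
\[
\frac1{m_{\rm eff}(\lambda)}=1-\sum_{n=1}^\infty\lambda^{2n}\,\partial_{P_1}^2c_n(0)
=1-\frac{\lambda^2}{d}\int_{\R^d}
\frac{|\widehat\rho(k)|^2}{|k|^2(1+|k|/2)^3}\,dk+O(\lambda^4),
\]
in agreement with \cite[Section 5]{AH}.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We show here that, for real $P$, the coefficients \eqref{eq:cn} are those written
in \cite[Proposition 4.2]{AH}. The computation follows \cite{AH}, but it is now
needed only at fixed order $n$, so no trees have to be counted.

For $1\leq j\leq n$ take $s_j,t_j\in\R$ and $k_j\in\R^d$. Let $I_j$ be the interval
with endpoints $s_j,t_j$, and put
\begin{align*}
w_j&:=e^{-|k_j||s_j-t_j|-(k_j\cdot P)(s_j-t_j)}\,
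\frac{|\widehat\rho(k_j)|^2}{|k_j|},\\
V_{ij}&:=(k_i\cdot k_j)\operatorname{sgn}(t_i-s_i)\operatorname{sgn}(t_j-s_j)\,
|I_i\cap I_j| .
\end{align*}
Given a tree $\TT$ on $B\subset[n]:=\{1,\dots,n\}$ and edge weights
$h\in[0,1]^\TT$, let $u_{ij}$ be the smallest weight on the path from $i$ to $j$,
with $u_{ii}:=1$. Define
\[
U(B):=\sum_{\TT\text{ tree on }B}\ \int_{[0,1]^\TT}dh
\prod_{\{i,j\}\in\TT}(-V_{ij})\,
\exp\Big(-\frac12\sum_{i,j\in B}u_{ij}V_{ij}\Big).
\]
The formula to be proved is
\begin{equation}\label{eq:tree}
c_n(P)=\frac1{4^nn!}\int_{\R^{2n-1}}\prod_{j=2}^nds_j\prod_{j=1}^ndt_j
\int_{\R^{nd}}dk\ U([n])\prod_{j=1}^nw_j,\qquad s_1:=0 .
\end{equation}
We use the forest formula \cite{BK,AR} in the following form. For any real
symmetric matrix $V$,
\begin{equation}\label{eq:forest}
\exp\Big(-\frac12\sum_{i,j=1}^nV_{ij}\Big)
=\sum_{\pi\text{ partition of }[n]}\ \prod_{B\in\pi}U(B),
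\end{equation}
and all the matrices $(u_{ij})$ are positive semidefinite.

First we check that \eqref{eq:tree} converges absolutely. Our $V$ is the Gram
matrix of the functions $k_j\operatorname{sgn}(t_j-s_j)1_{I_j}$, so the exponential
in $U$ is at most one. Also $|V_{ij}|\leq|k_i||k_j||I_i\cap I_j|$, and integrating
$|I_i\cap I_j|$ over the translates of $I_j$ gives $|I_i||I_j|$. For a fixed tree,
integrate the times starting at the leaves and ending at vertex $1$. A vertex $j$ of
degree $d_j$ contributes at most
\[
\int_{\R^d}dk\,|\widehat\rho(k)|^2|k|^{d_j-1}
\int_\R d\ell\,|\ell|^{d_j}e^{-\delta|k||\ell|}
=\frac{2\,d_j!}{\delta^{d_j+1}}\int_{\R^d}\frac{|\widehat\rho(k)|^2}{|k|^2}\,dk
<\infty .
\]

Next we unfold \eqref{eq:Psi}. Each contribution to $\Psi_T^{(2n)}(\emptyset)$
involves $n$ bosons. We label them in all $n!$ ways, and say that boson $j$ is
created at time $s_j$ and annihilated at time $t_j>s_j$. If $X_\tau$ lists the
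momenta present at time $\tau$, the weight of the contribution is
\[
e^{-\int_0^TD(X_\tau)d\tau}\prod_jv(k_j)^2
=2^{-n}e^{-\frac12\sum_{i,j}V_{ij}}\prod_jw_j .
\]
Since $|\widehat\rho|$ is even, the right side is invariant under each substitution
$(s_j,t_j,k_j)\mapsto(t_j,s_j,-k_j)$. Dropping the constraints $s_j<t_j$ therefore gives
\[
\Psi_T^{(2n)}(\emptyset)=\frac1{4^nn!}\int_{[0,T]^{2n}}ds\,dt\int_{\R^{nd}}dk\
e^{-\frac12\sum_{i,j}V_{ij}}\prod_jw_j .
\]
Insert \eqref{eq:forest}. The integral factorizes over the blocks of $\pi$. By the
exponential formula for formal power series, $S_T^{(2n)}(\emptyset)$ is the term
with a single block, that is, the same integral with $U([n])$ in place of the
exponential. Its integrand is invariant under time translations. Hence
$T^{-1}S_T^{(2n)}(\emptyset)$ is the right side of \eqref{eq:tree} with the extra
factor $\max(1-L/T,0)$ in the integrand, where $L$ is the diameter of the set of
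times $s_j,t_j$. Dominated convergence and \eqref{eq:limit} give \eqref{eq:tree}.

\end{document}
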